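\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\F{\mathscr F}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\P{\mathcal P}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\dom{\mathcal D}
\def\lone{\mathsf L^1}
\def\ltwo{\mathsf L^2}
\def\Cb{C^\infty_{\rm b}}
\def\Const{{\rm Const.}\;\!}
\def\im{\mathop{\mathrm{Im}}\nolimits}
\def\re{\mathop{\mathrm{Re}}\nolimits}
\def\slim{\mathop{\hbox{\rm s-}\lim}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Time delay on manifolds with asymptotically cylindrical ends:\\
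an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Richard and Tiedra de Aldecoa according to
which, on a manifold with asymptotically cylindrical ends, the symmetrized time delay
exists and coincides with the Eisenbud-Wigner time delay. Generalized eigenfunctions
depending continuously on the energy are constructed by compactness. Green's formula
for two of them then gives the unitarity of the scattering matrix, its
differentiability, and the value of the time delay. No commutator method, higher order
resolvent estimate or abstract scattering theorem is used. The proof works for
perturbations of size $\langle x\rangle^{-\mu}$ with $\mu>2$, instead of $\mu>4$, and
it provides a rate of convergence.
\end{abstract}

\textbf{Mathematics Subject Classification:} 58J50, 35P25, 47A40.

\smallskip

\textbf{Keywords:} Cylindrical ends, time delay, scattering matrix, Green's formula.

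\section{Introduction}

The time delay of a scattering process can be defined by comparing the times that the
full and the free evolutions spend in a large region, or by means of the
Eisenbud-Wigner matrix $-iS(\lambda)^*S'(\lambda)$. When several channels are open,
the first definition has to be symmetrized, and the two are then known to agree for
various models, see for instance \cite{AJ07,RT12,Tie06}. For manifolds with
asymptotically cylindrical ends, this agreement is the main theorem of Richard and
Tiedra de Aldecoa in \cite[Thm.~5.14]{RT}. The purpose of this paper is to prove that
theorem by elementary means.

The model consists of a complete Riemannian manifold $M$ which is diffeomorphic, outside
a relatively compact set, to a half-cylinder $(0,\infty)\times\Sigma$, and of the
operator $H=\Delta_M+V$. The potential $V$ and the deviation of the metric from the
product metric decay like $\langle x\rangle^{-\mu}$ along the axis. One compares $H$
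with the Laplacian $H_0$ of the full cylinder $\R\times\Sigma$.

The proof in \cite{RT} starts with a conjugate operator and a Mourre estimate in two
Hilbert spaces. It continues with higher order resolvent estimates, a change of
weights, asymptotic completeness and a stationary formula for $S(\lambda)$. That
formula is differentiated three times, which requires $\mu>4$, and the abstract time
delay theorem of \cite{RT12} is finally applied.

All these steps can be avoided thanks to the following observation. Green's formula for
two generalized eigenfunctions, at energies $\lambda$ and $\lambda+\varepsilon$,
expresses the difference quotient
$\varepsilon^{-1}S(\lambda)^*\{S(\lambda+\varepsilon)-S(\lambda)\}$ through a
renormalized scalar product of these functions and some explicit terms. Thus, if the
eigenfunctions are merely \emph{continuous} in $\lambda$, then $S(\lambda)$ is
\emph{differentiable}. Moreover, the renormalized scalar product at $\varepsilon=0$ is,
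by Plancherel's theorem and up to a small error, the sojourn time at energy $\lambda$.
So the identity which proves the existence of $S'(\lambda)$ also computes the time
delay, and no resolvent ever has to be differentiated.

The paper is arranged accordingly. Sections \ref{Sec_ref} and \ref{Sec_man} describe
the operators $H_0$ and $H$. In Section \ref{Sec_spec}, we establish the Green identity
(Lemma \ref{Lem_Green}), construct the eigenfunctions (Proposition \ref{Prop_eigen})
and differentiate $S(\lambda)$ (Corollary \ref{Cor_MS}). In Section \ref{Sec_scatt}, we
obtain the wave operators by superposing eigenfunctions (Proposition \ref{Prop_wave}),
and we prove the time delay formula for all $\mu>2$ (Theorem \ref{Thm_main}). Apart
from basic Fourier and functional analysis, we only take for granted interior elliptic
regularity and the essential self-adjointness of the Laplacian on a complete manifold.

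Let us finally indicate the origin of the tools, which are classical. The relation
between $S^*S'$ and the norm of a truncated eigenfunction is Smith's formula
\cite{Smi60}, known to geometers as a Maass-Selberg relation. For exactly cylindrical
ends, M\"uller and Strohmaier prove the Eisenbud-Wigner formula in an appendix of
\cite{MS10}, and they also deduce unitarity from Green's formula. Besides \cite{RT},
this is the closest earlier work known to us. In their setting, as in
\cite{Chr95,Mel95}, regularity in $\lambda$ is supplied by the meromorphic continuation
of the resolvent, which is not available under power decay. The argument by compactness
and uniqueness in Proposition \ref{Prop_eigen} is that of Eidus \cite{Eid65}, and a
full stationary theory for $\mu>1$ is developed in \cite{IKL10}. The representation of
wave operators by generalized eigenfunctions goes back at least to \cite{Ike60}. Our
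contribution is to use the Green identity before any differentiability is known, and to
reduce the construction of the eigenfunctions to an $\lone$--$\mathsf L^\infty$ bound
for an explicit kernel.\\

\noindent
{\bf Notations:}
Scalar products are antilinear in the first argument, Laplacians are nonnegative, and
$\langle x\rangle:=(1+x^2)^{1/2}$. For a function $u$ of $(x,\omega)\in\R\times\Sigma$
we write $u(x):=u(x,\;\!\cdot\;\!)$, and $\|\cdot\|_\Sigma$ is the norm of
$\ltwo(\Sigma)$. The Fourier transform $\F$ and the operators $Q:=x$ and
$P:=-i\partial_x$ act on the variable $x$. Convergence in $C^\infty(M)$ means locally
uniform convergence of all derivatives, and $\Cb(M)$ is the Fr\'echet space of
functions which are bounded together with each of their derivatives.

\section{Reference system}\label{Sec_ref}

We collect in this section some explicit formulas for the free dynamics. Here and in
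the sequel, $\mu>2$ is fixed, and $\eta\in C^\infty(\R;[0,1])$ is a function equal to
$0$ for $x\le1$ and to $1$ for $x\ge2$.

Let $(\Sigma,h)$ be a compact Riemannian manifold without boundary, not necessarily
connected. Let $\{e_j\}_{j\in\N}$ be an orthonormal basis of eigenfunctions of
$\Delta_\Sigma$, with eigenvalues $0=\tau_0\le\tau_1\le\ldots$ and rank one
projections $\P_j$, and put $\T:=\{\tau_j\}_{j\in\N}$. The reference operator is
$H_0:=P^2+\Delta_\Sigma$ in $\H_0:=\ltwo(\R\times\Sigma)$. One has
$\H_0=\H_0^-\oplus\H_0^+$, where $\H_0^\pm$ is the spectral subspace $\pm P>0$.

For $\im z\ge0$, let $k_j\equiv k_j(z)$ be the square root of $z-\tau_j$ lying in the
closed first quadrant. For $\lambda\in(0,\infty)\setminus\T$, the open channels are
indexed by the finite set $\N(\lambda):=\{j\mid\tau_j<\lambda\}$, which is locally
constant in $\lambda$. With $a\in\K(\lambda):=\C^{\N(\lambda)}$ we associate the
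incoming ($-$) and outgoing ($+$) waves
$$
(E^\pm_\lambda a)(x)
:=\sum_{j\in\N(\lambda)}(4\pi k_j)^{-1/2}a_j\;\!\e^{\pm ik_jx}e_j.
$$
If $\lambda\mapsto a(\lambda)\in\K(\lambda)$ is continuous with compact support in
$(0,\infty)\setminus\T$, we set $E^\pm a:=\int\d\lambda\,E^\pm_\lambda a(\lambda)$. The
substitution $\lambda=\xi^2+\tau_j$ shows that the $j$-th component of
$(\F E^\pm a)(\xi)$ equals $\sqrt{2|\xi|}\,a_j(\xi^2+\tau_j)$ if $\pm\xi>0$ and $0$
otherwise. So $E^\pm$ extends to a unitary operator from
$\int^\oplus\d\lambda\,\K(\lambda)$ onto $\H_0^\pm$ (it inverts on $\H_0^\pm$ the
spectral transformation $F_0$ of \cite{RT}), and
\begin{equation}\label{free_evol}
\e^{-itH_0}E^\pm a=\int\d\lambda\,\e^{-it\lambda}E^\pm_\lambda a(\lambda).
\end{equation}
The time operator $T:=\frac14(QP^{-1}+P^{-1}Q)$ acts in the Fourier variable as
$\frac i{2\xi}\partial_\xi-\frac i{4\xi^2}$. Hence, if $a$ is also of class $C^1$,
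\begin{equation}\label{time_op}
TE^\pm a=E^\pm(ia').
\end{equation}
Next, one has for each $\varphi\in\H_0^\pm$
\begin{equation}\label{propag}
\lim_{t\to\pm\infty}\big\|(1-\eta)\;\!\e^{-itH_0}\varphi\big\|_{\H_0}=0
\qquad\hbox{and}\qquad
\lim_{t\to\mp\infty}\big\|\eta\;\!\e^{-itH_0}\varphi\big\|_{\H_0}=0.
\end{equation}
Indeed, by density and linearity one may take $\F\varphi=\phi\otimes e_j$ with
$\phi\in C^\infty_{\rm c}(\{\pm\xi>0\})$. For large $|t|$ of the indicated sign, one
integration by parts in $\xi$ bounds $\|(\e^{-itH_0}\varphi)(x)\|_\Sigma$ by
$\Const(|x|+|t|)^{-1}$ on the support of the cutoff.

We now fix a compact interval $I\subset(0,\infty)\setminus\T$ and put
$\gamma:={\rm dist}(I,\T)^{1/2}$. For $z\in I+i[0,1]$ and
$q\in\lone\big(\R;\ltwo(\Sigma)\big)$, we define
$$
\big(R_0(z)q\big)(x):=\int_\R\d x'\,G_z(x-x')\;\!q(x'),\qquad
G_z(x):=\sum_{j\in\N}\frac i{2k_j}\;\!\e^{ik_j|x|}\;\!\P_j.
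$$
If $\im z>0$ and $q$ also belongs to $\H_0$, this is the usual formula for
$(H_0-z)^{-1}q$.

\begin{Lemma}[Free resolvent]\label{Lem_free}
The following holds with constants depending only on $I$ and $\mu$.
\begin{enumerate}
\item[(a)] One has
$\sup_x\|(R_0(z)q)(x)\|_\Sigma\le\Const\|q\|_{\lone(\R;\ltwo(\Sigma))}$, and for each
$x$ the vector $(R_0(z)q)(x)$ depends continuously on $(z,q)$.
\item[(b)] Let $\lambda\in I$, let $q$ be continuous with
$\|q(x)\|_\Sigma\le c\;\!\langle x\rangle^{-\mu}$, and define $b\in\K(\lambda)$ by
\begin{equation}\label{def_b}
b_j:=i\sqrt{\pi/k_j}\int_\R\d x\,\e^{-ik_jx}\langle e_j,q(x)\rangle_\Sigma.
\end{equation}
Then $w:=R_0(\lambda)q-E^+_\lambda b$ satisfies
$\|w(x)\|_\Sigma+\|\partial_xw(x)\|_\Sigma\le\Const c\;\!x^{1-\mu}$ for $x\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $|k_j|\ge\gamma$ and $\im k_j\ge0$, the operator $G_z(x)$ has norm at most
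$(2\gamma)^{-1}$ and is strongly continuous in $z$. The claim follows by dominated
convergence.

(b) One has $w=K*q$ with
$K(x):=G_\lambda(x)-\sum_{j\in\N(\lambda)}\frac i{2k_j}\;\!\e^{ik_jx}\;\!\P_j$. This
kernel is bounded and Lipschitz, and $\partial_xw=K'*q$. For $x>0$ the open channels
cancel, so that $\|K(x)\|+\|K'(x)\|\le\Const\e^{-\gamma x}$. In both convolutions, the
region $x'<x/2$ therefore contributes at most $\Const c\;\!\e^{-\gamma x/2}$, and the
region $x'>x/2$ at most $\Const c\;\!x^{1-\mu}$.
\end{proof}

\section{Manifold with asymptotically cylindrical ends}\label{Sec_man}

The geometric setting is that of \cite{RT}. Thus $(M,g)$ is a complete Riemannian
manifold without boundary, which is the union of an open set identified with
$(0,\infty)\times\Sigma$ and of a relatively compact set disjoint from $\{x\ge1\}$. The
potential $V$ is a smooth, bounded, real function on $M$. The following condition is in
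force from now on.

\begin{Assumption}\label{Ass}
In a fixed finite atlas of $\Sigma$, one has for all $x>0$, all indices $l,l'$ and each
multi-index $\alpha$
$$
\big|\partial^\alpha\big(g-(1\oplus h)\big)_{ll'}(x,\omega)\big|
+\big|\partial^\alpha V(x,\omega)\big|\le c_\alpha\;\!\langle x\rangle^{-\mu},
\quad\hbox{with }\mu>2.
$$
\end{Assumption}

In \cite[Assumption~4.1]{RT}, the perturbation is split into a long-range part and a
short-range part, and $\mu$ is the smaller of their two exponents. Adding the bounds on
the two parts gives the above estimate, so the hypothesis of \cite[Thm.~5.14]{RT}
implies Assumption \ref{Ass} with $\mu>4$.

For $r\ge2$, the set $M_r:=M\setminus\{x>r\}$ is a compact manifold with boundary
$\{r\}\times\Sigma$. Since $M$ is complete, $H:=\Delta_M+V$ is essentially self-adjoint
on $C^\infty_{\rm c}(M)$ in $\H:=\ltwo(M,\d{\rm v})$ \cite{Che73}. In other words,
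$\dom(H)$ consists of all $u\in\H$ for which the distribution $Hu$ belongs to $\H$. The
same is true for $H_0$. If $\mathfrak g$ and $\mathfrak h$ denote the volume densities
of $g$ and $h$, the identification operator $J:\H_0\to\H$ is
$J\varphi:=(\mathfrak h/\mathfrak g)^{1/2}\eta\;\!\varphi$, extended by zero.

It is convenient to get rid of the density factor. Choose a positive function
$\rho\in C^\infty(M)$ equal to $(\mathfrak g/\mathfrak h)^{1/2}$ for $x\ge1$, and
transport $\H$, $H$ and $J$, without renaming them, by the unitary map
$u\mapsto\rho u$ onto $\ltwo(M,\rho^{-2}\d{\rm v})$. This affects neither the
scattering operator nor the sojourn times defined below. Integrals over $M$ now refer
to the new measure, which is the product measure for $x\ge1$, and both $J$ and $J^*$ act
as multiplication by $\eta$. By Assumption \ref{Ass}, the second order operators
$$
L:=H_0\;\!\eta-\eta H\qquad\hbox{and}\qquad H\eta-\eta H_0
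$$
have coefficients which vanish for $x\le1$ and are $O(x^{-\mu})$ with all their
derivatives.

Green's formula takes the following form for $u,\widetilde u\in\Cb(M)$ and
$R\to\infty$:
\begin{equation}\label{Green}
\int_{M_R}\big(\overline{Hu}\;\widetilde u-\overline u\,H\widetilde u\big)
=\W_R(u,\widetilde u)+O(R^{-\mu}),
\end{equation}
where
$
\W_x(u,\widetilde u):=\langle u(x),\partial_x\widetilde u(x)\rangle_\Sigma
-\langle\partial_xu(x),\widetilde u(x)\rangle_\Sigma
$
is the Wronskian. Indeed, the derivatives of $\rho$ cancel in the boundary term, which
is thus $\W_R$ with $\partial_x\equiv\partial_1$ replaced by $\sum_lg^{1l}\partial_l$.

We measure the size of a function on $M$ by the norm
$$
\|u\|_*:=\|u\|_{\ltwo(M_2)}+\sup_{r\ge2}\|u\|_{\ltwo(M_{r+1}\setminus M_r)}.
$$

\begin{Lemma}[Elliptic regularity]\label{Lem_ell}
Suppose that the sequences $\{z_m\}\subset\C$ and $\{\|u_m\|_*\}$ are bounded, and that
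$\{(H-z_m)u_m\}$ is bounded in $\Cb(M)$. Then $\{u_m\}$ is bounded in $\Cb(M)$, and a
subsequence converges in $C^\infty(M)$ to an element of $\Cb(M)$.
\end{Lemma}

\begin{proof}
The functions $u_m$ are smooth by ellipticity. For concentric coordinate balls
$B'\Subset B$ and $\ell\in\N$, one has the interior estimate in Sobolev norms
\cite[Sec.~6.3.1]{Eva10}
$$
\|u_m\|_{W^{\ell+2,2}(B')}
\le c_\ell\big(\|(H-z_m)u_m\|_{W^{\ell,2}(B)}+\|u_m\|_{\ltwo(B)}\big).
$$
One can cover $M$ by finitely many such balls $B'$ and by translates along the axis of
finitely many others, and $c_\ell$ is uniform over this cover by Assumption \ref{Ass}.
It remains to apply the theorems of Sobolev and Arzel\`a-Ascoli.
\end{proof}

\section{Spectral analysis}\label{Sec_spec}

This section is devoted to the solutions of $Hu=\lambda u$. As in \cite{RT}, the set of
critical values is $\kappa(H):=\T\cup\sigma_{\rm p}(H)$, and we write
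$\Omega:=(0,\infty)\setminus\kappa(H)$.

\subsection{Point spectrum}

We first check that few energies are excluded from $\Omega$.

\begin{Lemma}\label{Lem_pp}
Each compact interval $I\subset(0,\infty)\setminus\T$ contains only finitely many
eigenvalues of $H$. In particular, $\Omega$ is open and has full measure in
$(0,\infty)$.
\end{Lemma}

\begin{proof}
Otherwise, there is an infinite orthonormal sequence of eigenfunctions $u_m$ with
eigenvalues $\lambda_m\in I$. It is bounded in $\Cb(M)$ by Lemma \ref{Lem_ell}, so that
$(H_0-\lambda_m)\eta u_m=Lu_m$ is $O(\langle x\rangle^{-\mu})$ uniformly in $m$. Since
$H_0$ has no eigenvalue, the spectral theorem and Lemma \ref{Lem_free}.(a) give
$$
\eta u_m
=\lim_{\varepsilon\searrow0}(H_0-\lambda_m-i\varepsilon)^{-1}(H_0-\lambda_m)\eta u_m
=R_0(\lambda_m)Lu_m.
$$
Now apply Lemma \ref{Lem_free}.(b). The amplitude $b$ vanishes, because $u_m\in\H$
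while $\|(E^+_{\lambda_m}b)(x)\|_\Sigma$ is independent of $x$. Hence
$\|u_m(x)\|_\Sigma\le\Const x^{1-\mu}$ uniformly in $m$. The locally convergent
subsequence given by Lemma \ref{Lem_ell} then converges in $\H$, which contradicts
orthonormality.
\end{proof}

\subsection{Green identity at two energies}

Let $\lambda\in\Omega$ and $a,b\in\K(\lambda)$, and put
$v:=E^-_\lambda a+E^+_\lambda b$. We say that $u\in\Cb(M)$ is a \emph{generalized
eigenfunction} at energy $\lambda$, with incoming amplitude $a$ and outgoing amplitude
$b$, if $Hu=\lambda u$ and if $w:=u-\eta v$ satisfies for some $c\ge0$
\begin{equation}\label{remainder}
\|w(x)\|_\Sigma+\|\partial_xw(x)\|_\Sigma\le c\;\!x^{1-\mu},\quad x\ge2.
\end{equation}
Given a second such function $\widetilde u$, whose data all carry a tilde, we define
for $r\ge2$
\begin{equation}\label{def_N}
N_r(u,\widetilde u):=\int_{M_r}\overline u\;\!\widetilde u
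+\int_{\{x>r\}}\big(\overline u\;\!\widetilde u-\overline v\;\!\widetilde v\big).
\end{equation}
Since $\mu>2$, the second integral converges absolutely and is $O(r^{2-\mu})$.

\begin{Lemma}[Green identity]\label{Lem_Green}
Let $\lambda$ and $\widetilde\lambda$ belong to the same interval of $\Omega$, and set
$\sigma_j:=\widetilde k_j+k_j$ and $\delta_j:=\widetilde k_j-k_j$. Then
\begin{align}
2\pi i\;\!(\widetilde\lambda-\lambda)\;\!N_r(u,\widetilde u)
=\sum_{j\in\N(\lambda)}\frac1{2(k_j\widetilde k_j)^{1/2}}
\Big\{&\sigma_j\big(\overline{b_j}\;\!\widetilde b_j\;\!\e^{i\delta_jr}
-\overline{a_j}\;\!\widetilde a_j\;\!\e^{-i\delta_jr}\big)\nonumber\\
&+\delta_j\big(\overline{a_j}\;\!\widetilde b_j\;\!\e^{i\sigma_jr}
-\overline{b_j}\;\!\widetilde a_j\;\!\e^{-i\sigma_jr}\big)\Big\}.\label{two_energies}
\end{align}
In particular, $|b|=|a|$, and $u$ and $b$ are determined by $\lambda$ and $a$.
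\end{Lemma}

\begin{proof}
For $R>r$, Formulas \eqref{Green} and \eqref{remainder}, and an integration by parts on
the cylinder, give
\begin{align*}
(\lambda-\widetilde\lambda)\int_{M_R}\overline u\;\!\widetilde u
&=\W_R(v,\widetilde v)+O(R^{1-\mu}),\\
(\lambda-\widetilde\lambda)\int_{\{r<x<R\}}\overline v\;\!\widetilde v
&=\W_R(v,\widetilde v)-\W_r(v,\widetilde v).
\end{align*}
Subtracting and letting $R\to\infty$, one finds
$(\lambda-\widetilde\lambda)N_r(u,\widetilde u)=\W_r(v,\widetilde v)$. This is
\eqref{two_energies}, once the definitions of $v$ and $\widetilde v$ are inserted.

For $\widetilde u=u$, the identity reads $0=|b|^2-|a|^2$. So $a=0$ implies $b=0$, hence
$u=w\in\H$, hence $u=0$ because $\lambda\notin\sigma_{\rm p}(H)$. Uniqueness follows by
linearity.
\end{proof}

\subsection{Existence of the generalized eigenfunctions}

The uniqueness just obtained is now turned into existence and continuity.

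\begin{Proposition}[Generalized eigenfunctions]\label{Prop_eigen}
For each $\lambda\in\Omega$ and $a\in\K(\lambda)$, there is exactly one generalized
eigenfunction $U(\lambda)a$ with incoming amplitude $a$. It is linear in $a$, and its
outgoing amplitude is $S(\lambda)a$ for a unitary matrix $S(\lambda)$. On each compact
interval $I\subset\Omega$, the maps $\lambda\mapsto U(\lambda)a\in C^\infty(M)$ and
$\lambda\mapsto S(\lambda)$ are continuous, and \eqref{remainder} holds with
$c=\Const|a|$.
\end{Proposition}

\begin{proof}
Fix $I$ and $a$, and set
$f_\lambda:=(H-\lambda)\eta E^-_\lambda a=(H\eta-\eta H_0)E^-_\lambda a$. This function
depends continuously on $\lambda\in I$ in $C^\infty(M)$, and it is uniformly
$O(x^{-\mu})$ together with each of its derivatives. For $z\in I+i[0,1]$ and $f$ a
multiple of some $f_\lambda$, we consider the problem
$$
{\rm P}(z,f):\qquad y\in\Cb(M),\qquad(H-z)y=f,\qquad\eta y=R_0(z)(\eta f+Ly).
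$$
By Lemma \ref{Lem_free}.(a), each solution satisfies
\begin{equation}\label{apriori}
\|y\|_*\le\|y\|_{\ltwo(M_2)}+\Const\|\eta f+Ly\|_{\lone(\R;\ltwo(\Sigma))}.
\end{equation}

(i) If $\im z>0$, then $y:=(H-z)^{-1}f$ solves ${\rm P}(z,f)$. Indeed, $y\in\Cb(M)$ by
Lemma \ref{Lem_ell}, and both $\eta y$ and $(H_0-z)\eta y=\eta f+Ly$ belong to $\H_0$.
If $z=\lambda\in I$, a solution of ${\rm P}(\lambda,0)$ is a generalized eigenfunction
with incoming amplitude $0$ by Lemma \ref{Lem_free}.(b), so it vanishes by Lemma
\ref{Lem_Green}.

(ii) Let $z_m\to\lambda\in I$ and $\theta_m\to\theta\in\R$. Suppose that $y_m$ solves
${\rm P}(z_m,\theta_mf_{\re z_m})$ and that $\|y_m\|_*$ is bounded. By Lemma
\ref{Lem_ell}, the sequence $\{y_m\}$ is bounded in $\Cb(M)$, and a subsequence
converges in $C^\infty(M)$ to some $y\in\Cb(M)$. Along this subsequence,
\begin{equation}\label{sources}
\theta_m\eta f_{\re z_m}+Ly_m\longrightarrow\theta\eta f_\lambda+Ly
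\quad\hbox{in }\lone\big(\R;\ltwo(\Sigma)\big),
\end{equation}
since the l.h.s. is dominated by $\Const\langle x\rangle^{-\mu}$. Thus $y$ solves
${\rm P}(\lambda,\theta f_\lambda)$ by Lemma \ref{Lem_free}.(a).

(iii) If $z_m\to\lambda\in I$ and $y_m$ solves ${\rm P}(z_m,f_{\re z_m})$, then
$\|y_m\|_*$ is automatically bounded. If not, we may assume that
$\theta_m:=\|y_m\|_*^{-1}\to0$ and apply (ii) to the functions $\theta_my_m$. The limit
solves ${\rm P}(\lambda,0)$, so it is zero by (i). In the inequality \eqref{apriori} for
$\theta_my_m$, the r.h.s. then tends to $0$ along a subsequence, whereas the l.h.s. is
equal to $1$.

(iv) The choice $z_m=\lambda+i/m$ in (i)--(iii) yields a solution $y_\lambda$ of
${\rm P}(\lambda,f_\lambda)$, which is unique by (i). Taking next real sequences
$\{z_m\}$ in (ii) and (iii), and using this uniqueness, one sees that
$I\ni\lambda\mapsto y_\lambda$ is bounded in $\Cb(M)$ and continuous in $C^\infty(M)$.
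By Lemma \ref{Lem_free}.(b),
$$
U(\lambda)a:=\eta E^-_\lambda a-y_\lambda
$$
is a generalized eigenfunction with incoming amplitude $a$, and \eqref{remainder} holds
uniformly on $I$. Its outgoing amplitude is given by \eqref{def_b} with
$q=-(\eta f_\lambda+Ly_\lambda)$, so it is continuous by \eqref{sources}. Finally, Lemma
\ref{Lem_Green} gives uniqueness, hence linearity, and shows that $S(\lambda)$ is an
isometry of the finite-dimensional space $\K(\lambda)$.
\end{proof}

\subsection{Differentiability of the scattering matrix}

It only remains to let the two energies in \eqref{two_energies} merge.

\begin{Corollary}[Maass-Selberg relation]\label{Cor_MS}
The map $\Omega\ni\lambda\mapsto S(\lambda)$ is of class $C^1$. Furthermore, if
$u=U(\lambda)a$, $b=S(\lambda)a$ and $r\ge2$, then
\begin{equation}\label{MS}
2\pi N_r(u,u)=\big\langle a,-iS(\lambda)^*S'(\lambda)a\big\rangle
+\sum_{j\in\N(\lambda)}\bigg\{r\;\!\frac{|a_j|^2+|b_j|^2}{2k_j}
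+\frac{\im\big(\overline{a_j}\;\!b_j\;\!\e^{2ik_jr}\big)}{2k_j^2}\bigg\}.
\end{equation}
\end{Corollary}

\begin{proof}
Fix $r$ and take $\widetilde u:=U(\lambda+\varepsilon)a$ in \eqref{two_energies}. As
$\varepsilon\to0$, one has
$$
\widetilde b\to b,\qquad\delta_j=\frac\varepsilon{2k_j}+O(\varepsilon^2),\qquad
\frac{\sigma_j}{2(k_j\widetilde k_j)^{1/2}}=1+O(\varepsilon^2).
$$
Dividing by $i\varepsilon$ and using $|a|=|b|$, one obtains
$$
2\pi N_r(u,\widetilde u)
=\Big\langle a,-iS(\lambda)^*\;\!\frac{S(\lambda+\varepsilon)-S(\lambda)}\varepsilon
\;\!a\Big\rangle+\sum_{j\in\N(\lambda)}\{\cdots\}+o(1),
$$
with the same curly brackets as in \eqref{MS}. By Proposition \ref{Prop_eigen} and
dominated convergence, the l.h.s. is jointly continuous in $\lambda$ and $\varepsilon$.
So the scalar product on the r.h.s. has a limit as $\varepsilon\to0$, and this limit is
continuous in $\lambda$. Since $a$ is arbitrary and $S(\lambda)$ is unitary and
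continuous, polarization shows that $S'(\lambda)$ exists and is continuous. The
limiting identity is \eqref{MS}.
\end{proof}

\section{Scattering theory}\label{Sec_scatt}

We pass in this section from a fixed energy to wave packets.

\subsection{Wave operators and scattering operator}

Let $\lambda\mapsto a(\lambda)\in\K(\lambda)$ be continuous with compact support in
$\Omega$, and set
\begin{equation}\label{packet}
b(\lambda):=S(\lambda)a(\lambda),\qquad u_\lambda:=U(\lambda)a(\lambda).
\end{equation}
The next statement shows in particular that the matrices $S(\lambda)$ are the fibres of
the time-dependent scattering operator.

\begin{Proposition}[Wave operators]\label{Prop_wave}
The limits $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}J\e^{-itH_0}$ exist, are isometric on
$\H_0^\pm$ and vanish on $\H_0^\mp$. The operator $S:=W_+^*W_-:\H_0^-\to\H_0^+$ is
unitary, and one has
\begin{equation}\label{full_evol}
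SE^-a=E^+b\qquad\hbox{and}\qquad
\e^{-itH}W_-E^-a=\int\d\lambda\,\e^{-it\lambda}u_\lambda.
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition \ref{Prop_eigen}, the remainder $w_\lambda$ of $u_\lambda$ is a
continuous, compactly supported function of $\lambda$ with values in $\H$. By
\eqref{free_evol},
$$
\psi(t):=\int\d\lambda\,\e^{-it\lambda}u_\lambda
=J\e^{-itH_0}(E^-a+E^+b)+\int\d\lambda\,\e^{-it\lambda}w_\lambda.
$$
The second expression shows that $\psi\in C^1(\R;\H)$, and the first one that
$i\partial_t\psi=H\psi$ pointwise. Hence $\psi(t)\in\dom(H)$ and
$\psi(t)=\e^{-itH}\psi(0)$. The last integral tends to $0$ in $\H$ as $|t|\to\infty$ by
the Riemann-Lebesgue lemma. So one infers from \eqref{propag} that
$$
\lim_{t\to-\infty}\e^{itH}J\e^{-itH_0}E^-a=\psi(0)
=\lim_{t\to+\infty}\e^{itH}J\e^{-itH_0}E^+b.
$$
Like $a$, the function $b$ ranges over all continuous functions with compact support in
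$\Omega$. The vectors $E^-a$ and $E^+b$ are therefore dense in $\H_0^-$ and $\H_0^+$ by
Lemma \ref{Lem_pp}, and $W_\pm$ exists on $\H_0^\pm$. By \eqref{propag} again, $W_\pm$
is isometric there, and it exists and vanishes on $\H_0^\mp$. Consequently
$SE^-a=W_+^*W_+E^+b=E^+b$, and $S$ is unitary because each $S(\lambda)$ is.
\end{proof}

\subsection{Time delay}

We recall the definitions of \cite[Sec.~5.5]{RT}. Let $\chi_r$ be the operator of
multiplication by the characteristic function of $[-r,r]\times\Sigma$ in $\H_0$. The
sojourn times are the integrals of nonnegative functions
\begin{align*}
T^0_r(\varphi)&:=\int_\R\d t\,\big\|\chi_r\e^{-itH_0}\varphi\big\|^2_{\H_0},\\
T_{r,1}(\varphi)&:=\int_\R\d t\,\big\|\chi_rJ^*\e^{-itH}W_-\varphi\big\|^2_{\H_0},\\
T_2(\varphi)&:=\int_\R\d t\,
\big\langle\e^{-itH}W_-\varphi,(1-JJ^*)\;\!\e^{-itH}W_-\varphi\big\rangle_\H,
\end{align*}
and the symmetrized time delay is
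$$
\tau_r(\varphi):=T_{r,1}(\varphi)+T_2(\varphi)
-{\textstyle\frac12}\big\{T^0_r(\varphi)+T^0_r(S\varphi)\big\}.
$$
The set $\E$ of incoming states considered in \cite{RT} is spanned by the vectors
$E^-a$ for which $a$ is the product of a function in $C^\infty_{\rm c}(\Omega)$ and a
locally constant vector. The following statement thus contains \cite[Thm.~5.14]{RT},
which is the case $\mu>4$ and $\varphi\in\E$.

\begin{Theorem}[Existence of time delay]\label{Thm_main}
Let Assumption \ref{Ass} hold, and let $\varphi=E^-a$ with $a$ of class $C^1$ and
compactly supported in $\Omega$. Then the four sojourn times in $\tau_r(\varphi)$ are
finite, and
\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\varphi)
=\int_\Omega\d\lambda\,
\big\langle a(\lambda),-iS(\lambda)^*S'(\lambda)a(\lambda)\big\rangle
=-\big\langle\varphi,S^*[T,S]\varphi\big\rangle_{\H_0}.
\end{equation}
Moreover, $\tau_r(\varphi)$ differs from its limit by $O(r^{2-\mu}+r^{-1})$.
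\end{Theorem}

\begin{proof}
We use the notation \eqref{packet}. The sojourn times are nondecreasing in $r$, so we
may take $r\ge2$. Then $J\chi_rJ^*+1-JJ^*$ is the operator of multiplication by the
characteristic function of $M_r$. Applying Plancherel's theorem in the variable $t$ to
\eqref{full_evol} and \eqref{free_evol}, at each point of space, one gets
\begin{align}
T_{r,1}(\varphi)+T_2(\varphi)&=2\pi\int_\Omega\d\lambda\int_{M_r}|u_\lambda|^2
=2\pi\int_\Omega\d\lambda\,N_r(u_\lambda,u_\lambda)+O(r^{2-\mu}),\nonumber\\
T^0_r(\varphi)&=r\int_\Omega\d\lambda\sum_{j\in\N(\lambda)}\frac{|a_j|^2}{k_j},\qquad
T^0_r(S\varphi)=r\int_\Omega\d\lambda\sum_{j\in\N(\lambda)}\frac{|b_j|^2}{k_j}.
\label{free_times}
\end{align}
All these quantities are finite. When \eqref{MS} is inserted, the terms proportional to
$r$ cancel in $\tau_r(\varphi)$, which leaves
$$
\tau_r(\varphi)=\int_\Omega\d\lambda\,
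\big\langle a,-iS(\lambda)^*S'(\lambda)a\big\rangle
+\im\int_\Omega\d\lambda\sum_{j\in\N(\lambda)}
\frac{\overline{a_j}\;\!b_j}{2k_j^2}\;\!\e^{2ik_jr}+O(r^{2-\mu}).
$$
By Corollary \ref{Cor_MS}, each of the finitely many nonzero products
$\overline{a_j}\;\!b_j$ is a $C^1$ function of $k_j$ with compact support in
$(0,\infty)$. One integration by parts shows that the second integral is $O(r^{-1})$.
This proves the first equality in \eqref{EW}, with the announced rate.

Finally, \eqref{time_op} applies to both $\varphi=E^-a$ and $S\varphi=E^+b$. Together
with \eqref{full_evol}, it gives
$$
[T,S]\varphi=E^+\big(ib'-iS(\;\!\cdot\;\!)a'\big)=E^+\big(iS'(\;\!\cdot\;\!)a\big).
$$
Taking the scalar product with $-S\varphi$ yields the second equality.
\end{proof}

\begin{Remark}
The proof also shows exactly when the symmetrization can be omitted. By
\eqref{free_times}, the unsymmetrized time delay
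$T_{r,1}(\varphi)+T_2(\varphi)-T^0_r(\varphi)$ is equal to
$$
\tau_r(\varphi)+r\int_\Omega\d\lambda\sum_{j\in\N(\lambda)}
\frac{|b_j|^2-|a_j|^2}{2k_j}.
$$
It has a finite limit if and only if the last integral vanishes, that is, if and only
if $|P|^{-1}$ has the same expectation value in the states $\varphi$ and $S\varphi$.
\end{Remark}

\end{document}
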